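\documentclass[reqno,a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\newcommand{\G}{\mathbf G}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand\1{\mathds{1}}

\begin{document}

\title[Rapidly Decaying Gabor Orthonormal Bases]{Rapidly Decaying Gabor Orthonormal Bases Beyond Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gabor orthonormal bases of $L^2(\R)$ along Meyer sets, a class which includes lattices, periodic sets and quasicrystals. If the window has compact support, we prove that the set is invariant under a pure frequency shift and that its time shifts are periodic. This extends Liehr's solution of the Han--Wang conjecture from lattices to all Meyer sets. The same holds for windows that decay faster than $e^{-C|x|\log|x|}$ for every $C$, and this is the exact threshold: for each fixed $C$, every lattice of density one carries an orthonormal basis with this decay. Finally, for an arbitrary window we decompose the set into periodic components. In particular, there is no Gabor orthonormal basis along the vertices of a Penrose tiling.
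\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
A window $g\in L^2(\R)$ and a countable set $\Lambda\subset\R^2$ generate the Gabor system
$$
\G(g,\Lambda)=\{e^{2\pi i sx}g(x-t):(t,s)\in\Lambda\}.
$$
We write $\pi_1(\Lambda)$ for the set of time shifts $t$ occurring in $\Lambda$, and we call the pure frequency shifts $(0,b)$ \emph{vertical} vectors.

Every lattice of density one carries a Gabor orthonormal basis \cite{B04}. Han and Wang conjectured that the window cannot have compact support if the lattice is $\{(m+\alpha n,n):m,n\in\Z\}$ with $\alpha$ irrational \cite{HW01,HW04}. Liehr \cite{L26} recently proved this. He showed that a lattice of density one admits a compactly supported window exactly when $\pi_1(\Lambda)$ is discrete, that is, when $\Lambda$ contains a nonzero vertical vector.

Much less is known about sets that are not lattices. For product sets and compactly supported windows, Debernardi Pinos and Lev \cite{DL22} proved that both factors are periodic, completing work of Liu and Wang \cite{LW03}. Without a product structure, the possible sets have been described for particular windows, namely the indicator functions of an interval \cite{GLW15} and of certain unions of two intervals \cite{AAK20}. In all these results the time shifts turn out to be periodic. This raises two questions. Does compact support force periodic time shifts when $\Lambda$ is neither a lattice nor a product? And how much decay is needed in place of compact support?

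\subsection{}
We answer both questions for \emph{Meyer sets}. These are the relatively dense sets $\Lambda\subset\R^2$ for which $\Lambda-\Lambda$ is uniformly discrete \cite{La96}. Examples are lattices, finite unions of translates of a lattice, cut-and-project sets, and all relatively dense subsets of these. For $C>0$ we consider the decay condition
\begin{equation}\label{eq:decay}
\int_\R |g(x)|^2\, e^{C|x|\log(2+|x|)}\,dx<\infty. \tag{$\mathrm D_C$}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\R^2$ be a Meyer set and let $\G(g,\Lambda)$ be an orthonormal basis of $L^2(\R)$. Suppose that $g$ has compact support or, more generally, satisfies \eqref{eq:decay} for every $C>0$. Then there are $a,b>0$ and a finite set $F\subset\R$ such that
\begin{equation}\label{eq:conclusion}
\Lambda+(0,b)=\Lambda \qquad\text{and}\qquad \pi_1(\Lambda)=F+a\Z .
\end{equation}
\end{theorem}

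For lattices and compactly supported windows this is the non-existence theorem of \cite{L26}. It is stronger already for the Han--Wang lattices, where it also excludes all windows bounded by $e^{-|x|^{1+\delta}}$ with $\delta>0$. It further yields a Balian--Low theorem with no smoothness assumption beyond continuity (compare \cite{BHW95} for $\Lambda=\Z^2$).

\begin{corollary}\label{cor:cont}
No continuous, compactly supported function generates a Gabor orthonormal basis along a Meyer set.
\end{corollary}

\subsection{}
The decay assumption in Theorem \ref{thm:main} is optimal. The obstruction disappears for every lattice as soon as the constant $C$ is fixed.

\begin{theorem}\label{thm:sharp}
For every lattice $\Lambda\subset\R^2$ of density one and every $C>0$ there is a window $g$ satisfying \eqref{eq:decay} such that $\G(g,\Lambda)$ is an orthonormal basis.
\end{theorem}

Thus, on a lattice with dense time shifts, each condition \eqref{eq:decay} is met by some window, but no window meets all of them.

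\subsection{}
The first step towards Theorem \ref{thm:main} is a structure theorem that needs little or no decay.

\begin{theorem}\label{thm:structure}
Let $\Lambda\subset\R^2$ be a Meyer set and let $\G(g,\Lambda)$ be an orthonormal basis, where $g\in L^2(\R)$ is arbitrary.
\begin{enumerate}
\item The function $\1_\Lambda$ is a finite sum of bounded functions, each with a nonzero period. Moreover, $\Lambda$ has a nonzero period or is contained in finitely many translates of a lattice.
\item If $\int|g(x)|^2e^{\delta|x|}\,dx<\infty$ for some $\delta>0$, then $\Lambda$ satisfies \eqref{eq:conclusion} or is a finite union of translates of a lattice.
\end{enumerate}
\end{theorem}

The vertex set of a Penrose tiling has no period, and the fivefold symmetry of its difference set prevents it from lying in finitely many translates of a lattice. So it carries no Gabor orthonormal basis at all.

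\subsection{}
For lattices, a compactly supported window has constant modulus on a set that tiles with $\pi_1(\Lambda)$ \cite{L26}. This does not extend to Meyer sets, as the following one-dimensional relative of the overlapping bases of \cite{GLW15} shows. The set $\Omega=\{0,3,4,7,8,11\}+[0,1]$ tiles with $6\Z$, so $g=6^{-1/2}\1_\Omega$ generates an orthonormal basis along $6\Z\times\frac16\Z$. Let $H$ be the closed span of the basis elements with frequency in $\frac12\Z$. For odd $j$, the set $\Omega\cap(\Omega+3j)$ is, up to a null set, empty or a translate of $\{0,4,8\}+[0,1]$. The integral of $e^{2\pi i kx/6}$ over it vanishes when $3\nmid k$. Hence translation by $3$ maps $H$ into itself, and onto itself because its square does. Adding $3$ to the time shifts of these elements therefore gives a new orthonormal basis. Its set $\Lambda$ is periodic and has $\pi_1(\Lambda)=3\Z$, so the translates of $\Omega$ overlap.

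Two problems remain open. We do not know whether Theorem \ref{thm:main} holds without the Meyer assumption. We also do not classify the windows, and in particular we do not settle the Liu--Wang conjecture \cite{LW03} on the line.

Several earlier ideas enter the proofs. Lemma \ref{lem:line} is a uniform version of the periodicity argument in \cite{IK13,KL16}. The compactness argument with half-planes comes from Boyle and Lind \cite{BL97}. The use of difference operators, and the form of the decomposition in Theorem \ref{thm:structure}, follow Kari and Szabados \cite{KS20}, who work on $\Z^2$ with a polynomial annihilator. From \cite{L26} we take the observation that an entire function which is unimodular on $\R$ has no zeros. We apply it to the determinant of the Zibulski--Zeevi matrix \cite{ZZ97}, and replace Hadamard factorization by a Fourier expansion. Smoothing a cocycle along a flow, as in Section \ref{sec:sharp}, is a classical device \cite{H75}.

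\section{Proof of Theorem \ref{thm:structure}}

\subsection{Configurations with a spectral gap}
We use the Fourier transform $\widehat f(\zeta)=\int f(z)e^{-2\pi i z\cdot\zeta}\,dz$. A \emph{configuration} on $\R^d$ is a bounded function $c:\R^d\to\Z$ whose support $\supp c=\{c\neq0\}$ is uniformly discrete. We identify $c$ with the measure $\sum_z c(z)\delta_z$ and write $\spec c$ for the support of its Fourier transform. We put $\partial_vc=c-c(\cdot-v)$. Two standard facts are used repeatedly.
\begin{enumerate}
\item[(A)] A uniformly bounded sequence of configurations supported in one uniformly discrete set has a pointwise convergent subsequence. It also converges in $\mathcal S'$, so an open set missing all the spectra misses the spectrum of the limit.
\item[(B)] A tempered distribution on $\R$ that is supported on a half-line, and whose Fourier transform vanishes on an open interval, is zero. Indeed, the transform is the boundary value of a function holomorphic in a half-plane.
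\end{enumerate}

\begin{lemma}\label{lem:line}
Let $E\subset\R$ be a symmetric set with $0\in E$ and $E+E$ uniformly discrete, and let $\varepsilon,h>0$. There is a finite set $B\subset(0,\infty)$ such that every nonzero configuration $c$ on $\R$ with
$$
|c|\le h,\qquad \supp c-\supp c\subset E,\qquad \spec c\cap(0,\varepsilon)=\emptyset
$$
has a period in $B$. If in addition $0\notin\spec c$, then two points of $\supp c$ are less than $1/\varepsilon$ apart.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the class of configurations that satisfy these three conditions with $2h$ and $E+E$ in place of $h$ and $E$. We claim that, for some $\ell$, no nonzero member of $\mathcal E$ vanishes on an open interval of length $\ell$. Otherwise, take nonzero members that vanish on longer and longer intervals. Enlarge each interval until an endpoint lies in the support, and translate that endpoint to $0$. The supports now lie in $E+E$. By (A) we obtain a limit that is nonzero at $0$, vanishes on an open half-line, and has no spectrum in $(0,\varepsilon)$. This contradicts (B).

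Let $c$ be as in the statement. By the claim, its support is infinite with gaps at most $\ell$. For $s\in\supp c$, the restriction of $c(s+\cdot)$ to $[0,\ell]$ is supported in the finite set $E\cap[0,\ell]$. So there are at most $K=K(E,h,\ell)$ such restrictions. Among $K+1$ consecutive points of the support, two points $s<s'$ give the same one. With $b=s'-s$, the configuration $\partial_bc$ belongs to $\mathcal E$ and vanishes on $[s',s'+\ell]$, so it is zero. Thus $B=E\cap(0,K\ell]$ works.

Finally, let $\supp c$ have $n$ points in each period $b$. By the Vandermonde determinant, the Fourier coefficients of $c$ at $0,1/b,\dots,(n-1)/b$ cannot all vanish. If $\spec c$ misses $[0,\varepsilon)$, then $(n-1)/b\ge\varepsilon$. Hence some gap in the support is at most $b/n<1/\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $c$ be a configuration on $\R^2$ that vanishes on an open half-plane whose boundary is parallel to the unit vector $u$. Suppose that $\spec c$ misses the open disc of radius $2\varepsilon$ around $\zeta$. Then, for every $z\in\R^2$, the spectrum of $r\mapsto c(z+ru)$ misses $(\zeta\cdot u-\varepsilon,\zeta\cdot u+\varepsilon)$.
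\end{lemma}

\begin{proof}
After a rotation, $u=(1,0)$. Then $\widehat c$ vanishes on $I\times J$, where $I$ and $J$ are the open intervals of length $2\varepsilon$ centred at the coordinates of $\zeta$. For $\psi\in C_c^\infty(I)$ consider
$$
\mu=\sum_{(p,q)}c(p,q)\,\widehat\psi(p)\,\delta_q .
$$
This measure on $\R$ has uniformly bounded variation on unit intervals and is supported on a half-line. For $\chi\in C_c^\infty(J)$ we have $\langle\widehat\mu,\chi\rangle=\langle\widehat c,\psi\otimes\chi\rangle=0$. By (B), $\mu=0$. In particular each atom $\sum_pc(p,q)\widehat\psi(p)$ vanishes, which is the assertion.
\end{proof}

\subsection{The spectrum of a Gabor basis}
It is convenient to use the symmetric time-frequency shifts
$$
\rho(t,s)f(x)=e^{-\pi i ts}e^{2\pi i sx}f(x-t).
$$
For the rest of this section, $\Lambda$ is a Meyer set and $\G(g,\Lambda)$ is an orthonormal basis. Put $\phi(z)=|\langle g,\rho(z)g\rangle|^2$. Then $\phi\in L^1(\R^2)$ and
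\begin{equation}\label{eq:selfdual}
\widehat\phi(\xi,\eta)=\phi(-\eta,\xi),
\end{equation}
as follows from Plancherel's theorem; see \cite{F89,G01}. Let $\mathcal Z$ be the zero set of $\widehat\phi$. Since $\widehat\phi(0)=1$, we may fix $\varepsilon>0$ such that $\mathcal Z$ misses the open disc of radius $2\varepsilon$ around $0$.

\begin{lemma}\label{lem:spec}
The spectrum of $\sum_{\lambda\in\Lambda}\delta_\lambda-dz$ is contained in $\mathcal Z$, where $dz$ is Lebesgue measure. If $\int|g|^2e^{\delta|x|}\,dx<\infty$ for some $\delta>0$, then every line contained in $\mathcal Z$ is horizontal.
\end{lemma}

\begin{proof}
Parseval's identity for $\rho(z)g$ gives $\sum_\lambda\phi(z-\lambda)=1=\int\phi$. So if $f$ is the convolution of $\sum\delta_\lambda-dz$ with a Gaussian, then $f$ is bounded and $\phi*f=0$. By Wiener's theorem \cite[Theorem 9.3]{R91}, the support of $\widehat f$ lies in $\mathcal Z$. This proves the first claim.

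By \eqref{eq:selfdual}, the second claim says that $\phi$ does not vanish identically on any line $\{(t,\kappa t+s):t\in\R\}$. With $g_\kappa(x)=e^{-\pi i\kappa x^2}g(x)$ we have
$$
\phi(t,\kappa t+s)=|\langle g_\kappa,\rho(t,s)g_\kappa\rangle|^2
=\Big|\int\widehat{g_\kappa}(\xi)\,\overline{\widehat{g_\kappa}(\xi-s)}\,e^{2\pi i t\xi}\,d\xi\Big|^2 .
$$
The function $\widehat{g_\kappa}$ is real-analytic and not identically zero. Hence so is the product under the integral, and the right-hand side is nonzero for some $t$.
\end{proof}

\subsection{Singular directions}
Let $D_k$ be the sum of $k$ copies of $\Lambda-\Lambda$. By a theorem of Lagarias \cite{La96}, a Meyer set satisfies $\Lambda-\Lambda\subset\Lambda+F$ for a finite set $F$. It follows that every $D_k$ is locally finite. Since $D_k-D_k=D_{2k}$, every $D_k$ is uniformly discrete.

Call a vector $w\ne0$ \emph{persistent} if $\Z w\subset D_k$ for some $k$. Choose a maximal linearly independent family of persistent vectors, possibly empty. Let $\Gamma_0$ be the group it generates, and fix $m$ with $\Gamma_0\subset D_m$. Any persistent $w$ lies in the linear span of $\Gamma_0$, and the group $\Gamma_0+\Z w$ is discrete because it lies in some $D_k$. Hence a nonzero multiple of $w$ belongs to $\Gamma_0$.

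From now on $k=m+2$. Let $\mathcal A$ be the class of configurations $c$ on $\R^2$ with
$$
\spec c\subset\mathcal Z,\qquad \supp c-\supp c\subset D_k .
$$
Call a direction \emph{singular} if some nonzero $c\in\mathcal A$ vanishes on an open half-plane whose boundary has that direction.

Let $u$ be a unit vector in a singular direction, and let $c$ be such a configuration. By Lemma \ref{lem:half}, the restriction of $c$ to a line parallel to $u$ has no spectrum in $(-\varepsilon,\varepsilon)$. Apply Lemma \ref{lem:line}, with $E=\{r:ru\in D_k\}$, to a nonzero restriction. Its period gives a persistent vector parallel to $u$. The last part of the lemma shows that $u$ is parallel to a nonzero element of $D_k$ of length less than $1/\varepsilon$. Thus there are only finitely many singular directions, say $u_1,\dots,u_N$ with $N\ge0$, and each contains a nonzero element of $\Gamma_0$.

\begin{proposition}\label{prop:key}
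There are nonzero vectors $v_i\in\Gamma_0$ parallel to $u_i$ such that $\partial_{v_1}\cdots\partial_{v_N}\1_\Lambda$ is invariant under a lattice. If $N=0$, then $\Lambda$ is a finite union of translates of a lattice. If $N=1$, then $\Lambda$ has a nonzero period parallel to $u_1$.
\end{proposition}

\begin{proof}
For each $i$, let $B_i$ be the finite set given by Lemma \ref{lem:line} for $E=\{r:ru_i\in D_k\}$ and $h=2^N$. Choose a nonzero $v_i\in\Gamma_0\cap\R u_i$ that is an integer multiple of every persistent vector $bu_i$ with $b\in B_i$. Put $L=\partial_{v_1}\cdots\partial_{v_N}$.

Let $\gamma\in D_1$. The configuration $L\partial_\gamma\1_\Lambda$ is bounded by $2^N$ and is supported in $\Lambda+\{0,\gamma\}+\Gamma_0$. The differences of this set lie in $D_2+\Gamma_0\subset D_k$. By Lemma \ref{lem:spec}, the configuration belongs to $\mathcal A$.

\smallskip
\emph{Claim. There is $R>0$ such that, for all $\gamma\in D_1$, if $L\partial_\gamma\1_\Lambda$ vanishes on a disc of radius $R$, then it vanishes identically.}

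\smallskip
Suppose not. Then there are $\gamma_j\in D_1$ such that $L\partial_{\gamma_j}\1_\Lambda$ is nonzero and vanishes on an open disc of radius at least $j$. Enlarge the disc until its boundary contains a point $z_j$ of the support, and put $\nu_j=(\partial_{\gamma_j}\1_\Lambda)(z_j+\cdot)$. Then $|\nu_j|\le1$, $\supp\nu_j\subset D_k$ and $L\nu_j(0)\neq0$.

By (A), we may assume that $\nu_j\to\nu$ pointwise. We may also assume that the inner unit normals of the discs at $z_j$ converge. The values are integers, so each sequence $L\nu_j(z)$ is eventually constant. It follows that $c=L\nu$ belongs to $\mathcal A$, that $|c|\le2^N$ and $c(0)\ne0$, and that $c$ vanishes on an open half-plane.

The boundary of this half-plane is therefore parallel to some $u_i$. If $N=0$, this is already a contradiction. Otherwise, Lemmas \ref{lem:half} and \ref{lem:line} show that the restriction of $c$ to $\R u_i$ has a period $bu_i$ with $b\in B_i$. This vector is persistent, so $c(nv_i)=c(0)$ for all $n\in\Z$. But $c=\partial_{v_i}\nu'$ with $\nu'$ bounded, so the sums $\sum_{n=1}^Mc(nv_i)=Mc(0)$ are bounded in $M$. This contradiction proves the claim.

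\smallskip
Let $Q$ be the disc of radius $R+|v_1|+\dots+|v_N|$ around $0$. The patterns $(\Lambda-\lambda)\cap Q$, $\lambda\in\Lambda$, are subsets of the finite set $D_1\cap Q$. Choose a finite set $F\subset\Lambda$ at which every pattern occurs. If $\lambda\in\Lambda$ has the same pattern as $f\in F$, then $L\partial_{\lambda-f}\1_\Lambda$ vanishes on the disc of radius $R$ around $\lambda$. By the claim, $\lambda-f$ is a period of $L\1_\Lambda$.

Hence $\Lambda\subset F+\Gamma$, where $\Gamma$ is the group of periods of $L\1_\Lambda$, and so $\Gamma$ is relatively dense. If $L\1_\Lambda=0$, which requires $N\geq1$, all assertions hold. Otherwise $\Gamma\subset D_k$, so $\Gamma$ is a lattice. For $N=0$ this gives $\Lambda=F+\Gamma$.

Let $N=1$. The group $\Gamma+\Z v_1\subset D_{2k}$ is discrete, so $w=nv_1\in\Gamma$ for some $n\ge1$. The function $\partial_w\1_\Lambda$ is a sum of translates of $\partial_{v_1}\1_\Lambda$, so it has period $w$. Since $\1_\Lambda$ is bounded, summing along $\Z w$ as above shows that $\partial_w\1_\Lambda=0$.
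\end{proof}

\subsection{Conclusion}
The second half of \eqref{eq:conclusion} follows from the first.

\begin{lemma}\label{lem:time}
If $\Lambda+(0,b)=\Lambda$ for some $b>0$, then $\pi_1(\Lambda)=F+a\Z$ for some $a>0$ and some finite set $F$.
\end{lemma}

\begin{proof}
Each $D_j$ is invariant under $(0,b)$, so $\pi_1(D_j)$ is locally finite. As this holds for all $j$, these sets are uniformly discrete. Hence
$$
c(t)=\#\{s\in[0,b):(t,s)\in\Lambda\}
$$
is a configuration with support $\pi_1(\Lambda)$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, supported in $\{|\eta|<\min(\varepsilon,1/b)\}$. Poisson summation gives $\sum_n\widehat\chi(s+nb)=1/b$ for all $s$. So for $\psi\in C_c^\infty((0,\varepsilon))$,
$$
\sum_tc(t)\widehat\psi(t)=b\sum_{(t,s)\in\Lambda}\widehat\psi(t)\widehat\chi(s)=0,
$$
by Lemma \ref{lem:spec}, because the support of $\psi\otimes\chi$ misses $\mathcal Z\cup\{0\}$. By Lemma \ref{lem:line} with $E=\pi_1(D_1)$, the configuration $c$ is periodic.
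\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(1) By Proposition \ref{prop:key}, $\1_\Lambda$ is annihilated by a product of operators $\partial_w$ with $w\ne0$. We show by induction that every bounded $f$ with $\partial_{w_1}\cdots\partial_{w_n}f=0$ is a sum of bounded functions with periods $w_1,\dots,w_n$. Let $Mf(z)$ be a fixed Banach limit of the sequence $f(z+jw_n)$, $j\ge1$. Then $Mf$ is bounded and has period $w_n$. The operator $M$ commutes with translations and fixes functions of period $w_n$, such as $\partial_{w_1}\cdots\partial_{w_{n-1}}f$. Hence $f-Mf$ is annihilated by $\partial_{w_1}\cdots\partial_{w_{n-1}}$, which completes the induction.

If $\Gamma_0$ has rank at most one, then $N\le1$, and $\Lambda$ has a nonzero period by Proposition \ref{prop:key}. If $\Gamma_0$ is a lattice, then $\Lambda+\Gamma_0$ lies in a translate of $D_{m+1}$ and is uniformly discrete. So it consists of finitely many translates of $\Gamma_0$.

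(2) Let $c\in\mathcal A$ vanish on a half-plane whose boundary is parallel to a non-vertical unit vector $u$. For each $r\in\R$, the line $\{\zeta:\zeta\cdot u=r\}$ is not horizontal, so by Lemma \ref{lem:spec} it contains a point outside the closed set $\mathcal Z$. By Lemma \ref{lem:half}, the restrictions of $c$ to the lines parallel to $u$ have empty spectrum. Thus $c=0$, and only the vertical direction can be singular. Proposition \ref{prop:key} and Lemma \ref{lem:time} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cont}}

In view of Theorem \ref{thm:structure}(2) and Lemma \ref{lem:time}, Theorem \ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:periodic}
Let $\Lambda=\{\lambda_1,\dots,\lambda_n\}+\Gamma$, where $\Gamma$ is a lattice and the $\lambda_j$ are distinct modulo $\Gamma$. If $\G(g,\Lambda)$ is an orthonormal basis and $g$ satisfies \eqref{eq:decay} for every $C$, then $\Gamma$ contains a nonzero vertical vector.
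\end{proposition}

\subsection{A determinant}
We use two standard tools \cite{F89,G01}. For every $S\in SL_2(\R)$ there is a unitary operator $\mu$ on $L^2(\R)$ with $\mu\rho(z)=\rho(Sz)\mu$ for all $z$. The Zak transform
$$
Zf(x,\omega)=\sum_{l\in\Z}f(x+l)e^{-2\pi i l\omega}
$$
is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$. It has period $1$ in $\omega$ and satisfies
\begin{equation}\label{eq:zak}
\begin{aligned}
Zf(x+1,\omega)&=e^{2\pi i\omega}Zf(x,\omega),\\
Z\rho(t,s)f(x,\omega)&=e^{-\pi i ts}e^{2\pi i sx}Zf(x-t,\omega-s).
\end{aligned}
\end{equation}

Let $g$ and $\Lambda$ be as in Proposition \ref{prop:periodic}. By Lemma \ref{lem:spec} and Poisson summation, $\Lambda$ has density one, so $\Gamma$ has covolume $n$. Choose $S\in SL_2(\R)$ with $S\Gamma=\Z\times n\Z$, and let $v=(v_1,v_2)=S(0,1)$. For $\xi\in\C$ and $p=(x,\omega)$, define
$$
h_j^\xi=\mu\big(e^{2\pi i\xi(\cdot)}\rho(\lambda_j)g\big),\qquad
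U^\xi(p)=\frac1{\sqrt n}\Big(Zh_j^\xi\big(x+\tfrac ln,\omega\big)\Big)_{0\le l<n,\ 1\le j\le n},
$$
and $\Delta^\xi(p)=\det U^\xi(p)$. Let $X$ be the torus $\R^2/(\frac1n\Z\times\Z)$ with its normalized measure.

\begin{lemma}\label{lem:det}
The functions $\Delta^\xi$ can be chosen so that $\xi\mapsto\Delta^\xi(p)$ is entire for almost every $p$. They have the following properties, where identities hold for almost every $p$.
\begin{enumerate}
\item $\Delta^\xi(x+\frac1n,\omega)=(-1)^{n-1}e^{2\pi i\omega}\Delta^\xi(x,\omega)$ and $\Delta^\xi(x,\omega+1)=\Delta^\xi(x,\omega)$.
\item For $r\in\R$ there is a unimodular constant $a_r$ such that, for all $\xi\in\C$,
$$
\Delta^{\xi+r}(p)=a_r\,e^{2\pi i nrv_2x}\,\Delta^\xi(p-rv).
$$
\item $|\Delta^\xi|=1$ for real $\xi$.
\item For every $\sigma>0$ there is $K_\sigma$ with $\int_X\log^+|\Delta^\xi|\le K_\sigma e^{\sigma|\im\xi|}$ for all $\xi$.
\end{enumerate}
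\end{lemma}

\begin{proof}
Write $y=|\im\xi|$. Distinguishing whether $|x|\ge e^{4\pi y/C}$ or not, we get
$$
2\pi y|x|\le\tfrac C2|x|\log(2+|x|)+2\pi y\,e^{4\pi y/C}.
$$
Since \eqref{eq:decay} holds for all $C$, the map $\xi\mapsto h_j^\xi$ is an entire $L^2$-valued function, and $\log^+\|h_j^\xi\|=O(e^{\sigma y})$ for every $\sigma>0$. Its Taylor coefficients $b_{j,l}$ satisfy $\sum_l\|b_{j,l}\|R^l<\infty$ for all $R$. Hence, for almost every $p$, the series $\sum_lZb_{j,l}(p)\xi^l$ converges for all $\xi$. This gives the required choice of $\Delta^\xi$.

Replacing $x$ by $x+\frac1n$ permutes the rows of $U^\xi$ cyclically and multiplies one of them by $e^{2\pi i\omega}$, which gives (1). Property (2) follows from \eqref{eq:zak} and the identity $h_j^{\xi+r}=\rho(rv)h_j^\xi$.

For real $\xi$, the functions $\rho(\gamma)h_j^\xi$ with $\gamma\in\Z\times n\Z$ and $1\le j\le n$ are orthonormal. Indeed, up to unimodular factors they are the images of the elements of $\G(g,\Lambda)$ under $\rho(\xi v)\mu$. By \eqref{eq:zak}, for $\gamma=(\gamma_1,\gamma_2)\in\Z\times n\Z$,
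$$
\langle\rho(\gamma)h_j^\xi,h_{j'}^\xi\rangle=\pm\int_Xe^{2\pi i(\gamma_2x-\gamma_1\omega)}\big((U^\xi)^*U^\xi\big)_{j'j}\,dp .
$$
These are all the Fourier coefficients of the entries of $(U^\xi)^*U^\xi$. So $U^\xi$ is unitary almost everywhere, and (3) follows.

Finally, $|\Delta^\xi|\le\|U^\xi\|_{HS}^n$ and $\int_X\|U^\xi\|^2_{HS}=\sum_j\|h_j^\xi\|^2$. By Jensen's inequality, the integral in (4) is at most $\frac n2\log\big(1+\sum_j\|h_j^\xi\|^2\big)$.
\end{proof}

\subsection{A harmonic function}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Suppose that $\Gamma$ contains no nonzero vertical vector. Then $v_1$ and $v_2$ are linearly independent over $\Q$.

For almost every $p$, the entire function $\xi\mapsto\Delta^\xi(p)$ is unimodular on $\R$. It therefore satisfies $\Delta^\xi(p)\overline{\Delta^{\bar\xi}(p)}=1$ and has no zeros. Hence
$$
u(p,\xi)=\log|\Delta^\xi(p)|
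$$
is harmonic in $\xi$, and $u(p,\bar\xi)=-u(p,\xi)$. By Lemma \ref{lem:det}(1), $u(\cdot,\xi)$ is a function on $X$. The symmetry and Lemma \ref{lem:det}(4) give
\begin{equation}\label{eq:growth}
\int_X|u(p,\xi)|\,dp\le2K_\sigma e^{\sigma|\im\xi|}\qquad\text{for every }\sigma>0.
\end{equation}

For $\kappa\in n\Z\times\Z$ let $u_\kappa(\xi)=\int_Xu(p,\xi)e^{-2\pi i\kappa\cdot p}\,dp$. This function is locally bounded and has the mean value property on discs, by Fubini's theorem. So it is harmonic. Lemma \ref{lem:det}(2) gives $u(p,\xi+r)=u(p-rv,\xi)$ for real $r$, and hence
$$
u_\kappa(r+iy)=e^{-2\pi i r\kappa\cdot v}f_\kappa(y),\qquad f_\kappa''=(2\pi\kappa\cdot v)^2f_\kappa,\qquad f_\kappa(0)=0.
$$
If $\kappa\ne0$, then $\kappa\cdot v\ne0$ and $f_\kappa$ is a multiple of $\sinh(2\pi(\kappa\cdot v)y)$. Taking $\sigma<2\pi|\kappa\cdot v|$ in \eqref{eq:growth}, we find $f_\kappa=0$. For $\kappa=0$ we get $f_0(y)=Ay$ with $A\in\R$.

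Consequently, for almost every $p$ we have $u(p,\xi)=A\im\xi$ for all $\xi$. This means that $\Delta^\xi(p)=e^{-iA\xi}\Delta(p)$, where $\Delta=\Delta^0$. By Lemma \ref{lem:det}(2),
\begin{equation}\label{eq:eigen}
\Delta(p-rv)=e^{-iAr}\,\overline{a_r}\,e^{-2\pi i nrv_2x}\,\Delta(p),\qquad r\in\R.
\end{equation}

For $w\in\R$ put $\Theta_w(x,\omega)=\Delta(x-w,\omega)\overline{\Delta(x,\omega)}$. By parts (1) and (3) of Lemma \ref{lem:det}, this is a unimodular function on $X$. By \eqref{eq:eigen},
$$
\Theta_w(p-rv)=e^{2\pi i nrv_2w}\,\Theta_w(p),\qquad r\in\R.
$$
Looking at a nonzero Fourier coefficient of $\Theta_w$, we obtain $nv_2w=-\kappa\cdot v$ for some $\kappa\in n\Z\times\Z$. Since $v_2\ne0$, this can hold for only countably many $w$. This contradiction proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Continuous windows}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
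Suppose that $g$ is continuous with compact support, that $\Lambda$ is a Meyer set, and that $\G(g,\Lambda)$ is an orthonormal basis. By Theorem \ref{thm:main} and a dilation, we may assume that $\Lambda+(0,1)=\Lambda$. List the points of $\Lambda$ with $0\le s<1$ as $(t_j,s_j)$. Each bounded interval contains $t_j$ for only finitely many $j$.

Put $f_j=\rho(t_j,s_j)g$ and $w_j(x)=(f_j(x+l))_{l\in\Z}$. Orthonormality of the functions $e^{2\pi i lx}f_j$ shows that the vectors $w_j(x)$ are orthonormal in $\ell^2(\Z)$ for almost every $x$. Parseval's identity, applied to functions supported in a unit interval, gives $\sum_j|f_j(x)|^2=1$ almost everywhere. By continuity both statements hold for every $x$. So the $w_j(x)$ always form an orthonormal basis of $\ell^2(\Z)$.

Let $P_x$ be the orthogonal projection onto the span of the $w_j(x)$ with $t_j<0$. Let $P$ be the projection onto the sequences supported in $\{l<0\}$. The matrix $P_x-P$ has finitely many nonzero entries. Both projections therefore preserve a finite-dimensional coordinate subspace and agree on its complement. Hence
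$$
I(x)=\operatorname{tr}(P_x-P)=\sum_{l\in\Z}\Big(\sum_{t_j<0}|f_j(x+l)|^2-\1_{\{l<0\}}\Big)
$$
is an integer. The sum is locally finite, so $I$ is continuous and hence constant. But shifting the index $l$ gives $I(x+1)=I(x)-1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{A window in the Zak domain}
Choose $S\in SL_2(\R)$ with $S\Lambda=\Z^2$, and let $\mu$ and $v=S(0,1)$ be as before. Composing $S$ with a rotation by a multiple of $\pi/2$, we may assume that $v_1>0$. Put $\tau=v_2/v_1$. Let $K$ be a measurable unimodular function on $\R^2$ such that
\begin{equation}\label{eq:quasi}
K(x,\omega+1)=K(x,\omega),\qquad K(x+1,\omega)=e^{2\pi i(\omega-\tau x-\tau/2)}K(x,\omega).
\end{equation}
Then $e^{\pi i\tau x^2}K$ has the periodicity properties of a Zak transform, so it equals $Z\mu g$ for some $g\in L^2(\R)$. Since it is unimodular, $\G(\mu g,\Z^2)$ is an orthonormal basis, and hence so is $\G(g,\Lambda)$. By \eqref{eq:zak},
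\begin{equation}\label{eq:flow}
Z\mu\big(e^{2\pi i r(\cdot)}g\big)(p)=e^{\pi i\tau x^2}K(p-rv),\qquad r\in\R .
\end{equation}
So the decay of $g$ is governed by the analyticity of $K$ along lines parallel to $v$.

Let $\theta$ be the $\Z^2$-periodic function that equals the fractional part of $\omega-\tau x+\tau/2$ for $0\le x<1$. Define $K_0(x,\omega)=e^{2\pi i x\theta(x,\omega)}$ for $0\le x<1$, and extend $K_0$ to $\R^2$ by \eqref{eq:quasi}. The quantity $\omega-\tau x$ is constant on lines parallel to $v$. As we approach $(1,\omega)$ from the left along such a line, $K_0$ tends to $e^{2\pi i(\omega-\tau/2)}$, which equals $K_0(1,\omega)$. Thus $K_0$ is continuous along each of these lines, and
$$
K_0(p-rv)=K_0(p)e^{i\beta_p(r)},\qquad \beta_p(r)=-2\pi v_1\int_0^r\theta(p-r'v)\,dr'.
$$
The function $\beta_p$ is real, depends only on $p$ modulo $\Z^2$, and satisfies $|\beta_p'|\le2\pi v_1$. Moreover,
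\begin{equation}\label{eq:cocycle}
\beta_{p-rv}(r')=\beta_p(r+r')-\beta_p(r).
\end{equation}

\subsection{Smoothing the phase}
Let $\sigma=1/(2C)$. Choose a real Schwartz function $\psi$ with $\int\psi=1$ and $\supp\widehat\psi\subset[-\sigma,\sigma]$. Put
$$
\alpha_p=\beta_p*\psi,\qquad K(p)=K_0(p)e^{i\alpha_p(0)}.
$$
Then $K$ is measurable and unimodular and satisfies \eqref{eq:quasi}. Let $g$ be the corresponding window. By \eqref{eq:cocycle} we have $\alpha_{p-rv}(0)=\alpha_p(r)-\beta_p(r)$, and so
\begin{equation}\label{eq:smooth}
K(p-rv)=K_0(p)e^{i\alpha_p(r)}.
\end{equation}

The derivative $\alpha_p'=\beta_p'*\psi$ is bounded by $M=2\pi v_1\|\psi\|_{L^1}$ and has spectrum in $[-\sigma,\sigma]$. It therefore extends to an entire function bounded by $Me^{2\pi\sigma|\im\xi|}$. Since $\alpha_p$ is real on $\R$, we get, uniformly in $p$,
$$
|\im\alpha_p(\xi)|\le Mye^{2\pi\sigma y},\qquad y=|\im\xi|.
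$$

By \eqref{eq:flow} and \eqref{eq:smooth}, the map $r\mapsto e^{2\pi i r(\cdot)}g$ extends to an entire $L^2$-valued function with norm at most $\exp(Mye^{2\pi\sigma y})$. On every bounded interval this extension equals $e^{2\pi i\xi(\cdot)}g$, by the identity theorem. Taking $\xi=\pm iy$, we conclude that
$$
\int_{|x|\ge R}|g(x)|^2\,dx\le2\exp\big(-4\pi yR+2Mye^{2\pi\sigma y}\big),\qquad R,y>0.
$$
For $R>M/\pi$, choose $y$ with $Me^{2\pi\sigma y}=\pi R$. This gives
$$
\int_{|x|\ge R}|g(x)|^2\,dx\le2\exp\big(-2CR\log(\pi R/M)\big).
$$
Summing over the sets $\{R\le|x|<R+1\}$ with integer $R$ shows that $g$ satisfies \eqref{eq:decay}. This proves Theorem \ref{thm:sharp}. \qed

\end{document}
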